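\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Supp}{Supp}
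\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random walks and approximate subgroups]{Random walks on the torus and approximate subgroups of the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bourgain-Furman-Lindenstrauss-Mozes theorem for all strongly irreducible random walks on $\SL_d(\Z)$ with a finite exponential moment. This contains He's theorem on walks satisfying a Schubert condition. The main step shows that the induced walk on $\Z^d$ cannot concentrate on a small approximate subgroup. No projection theorem or sum-product theorem is quoted. Besides standard algebra, we use only the Balog-Szemer\'edi-Gowers theorem and two classical facts about Lyapunov exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq 2$ and a probability measure $\mu$ on $\SL_d(\Z)$. Write $\Gamma$ for the group generated by $\Supp(\mu)$, and $\mu^{*n}$ for the law of a product of $n$ independent matrices of law $\mu$. Two hypotheses are in force throughout.
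\begin{itemize}
\item[(M)] $\mu$ has a finite exponential moment: $\int\norm{g}^s\dd\mu(g)<\infty$ for some $s>0$.
\item[(I)] $\Gamma$ is strongly irreducible: it preserves no finite union of nonzero proper subspaces of $\R^d$.
\end{itemize}
Condition (I) is unchanged if $\Gamma$ is replaced by the semigroup generated by $\Supp(\mu)$. Under these hypotheses the top Lyapunov exponent
\[\lambda_1=\lim_{n\to\infty}\frac1n\int\log\norm{g}\dd\mu^{*n}(g)\]
is positive.

Quantitative equidistribution of the associated walk on the torus was first proved under a proximality assumption. That assumption was later weakened, and then removed, by bringing in further tools from discretized additive combinatorics. Our aim is a proof that needs neither the assumption nor those tools. It is built on the following standard notion.

\begin{defi}
A subset $A$ of an abelian group is a \emph{$K$-approximate subgroup} if $0\in A=-A$ and $A+A$ is covered by at most $K$ translates of $A$.
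\end{defi}

\subsection{Random walk on the lattice}
For $a\in\Z^d\setminus\{0\}$, let $\sigma_{n,a}$ be the image of $\mu^{*n}$ under $g\mapsto ga$. Nearly all its mass lies in a ball of radius about $e^{\lambda_1n}\norm{a}$. Its support may be very sparse in that ball, but no additively structured set can be so sparse and still carry the walk.

\begin{prop}\label{pr:lattice}
For every $\eps>0$ there are $c>0$ and $n_0$ such that the following holds for all $n\geq n_0$ and $a\in\Z^d\setminus\{0\}$. If a finite $e^{cn}$-approximate subgroup $A\subset\Z^d$ has a translate of $\sigma_{n,a}$-measure at least $e^{-cn}$, then $\abs{A}\geq e^{(d\lambda_1-\eps)n}$.
\end{prop}

The Balog-Szemer\'edi-Gowers theorem turns this into a mean value estimate on the torus $\T^d=\R^d/\Z^d$.

\begin{coro}\label{cr:mean}
For every $\eps>0$ there are integers $k,n_0\geq1$ such that for all $n\geq n_0$ and $a\in\Z^d\setminus\{0\}$,
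\[\int_{\T^d}\abs{\hat\sigma_{n,a}(y)}^{2k}\dd y\leq e^{-(d\lambda_1-\eps)n}.\]
\end{coro}

The idea behind Proposition~\ref{pr:lattice} is to cut the walk into blocks, look at $A$ at a coarse resolution, and pull it back through the last block. Either this produces a much smaller approximate subgroup carrying the walk one block earlier, which can happen only a bounded number of times, or $A$ is almost invariant under many matrices. Sums and products of these matrices fill a ball in the algebra they span, and this forces $A$ to be almost full at that resolution. Because the walk preserves volume, the gains from successive blocks multiply.

\subsection{Random walk on the torus}
For $x\in\T^d$, let $\nu_n$ be the image of $\mu^{*n}$ under $g\mapsto gx$. We prove the following.

\begin{thm}\label{thm:main}
Assume \textup{(M)} and \textup{(I)}. For every $0<\lambda<\lambda_1$ there is $C=C(\mu,\lambda)$ with the following property. Let $x\in\T^d$, $a\in\Z^d\setminus\{0\}$ and $t>0$ satisfy
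\[\abs{\hat\nu_n(a)}>t\quad\text{for some}\quad n>C\log\frac{2\norm{a}}{t}.\]
Then there are $p\in\Z^d$ and an integer $q\geq1$ such that
\[\Bigl\lVert x-\frac pq\Bigr\rVert<e^{-\lambda n}\quad\text{and}\quad q<\Bigl(\frac{2\norm{a}}{t}\Bigr)^C.\]
\end{thm}

For proximal walks this is the theorem of Bourgain, Furman, Lindenstrauss and Mozes~\cite{BFLM}, which rests on Bourgain's projection theorem~\cite{Bourgain}. He~\cite[Theorem 1.5]{HeSchubert} proved it when the proximal dimension $r$ divides $d$ and the limit set in the Grassmannian of $r$-planes lies in no proper Schubert variety. He did so by running the argument of~\cite{BFLM} with a projection theorem of higher rank~\cite{HeProj}. We use neither of his two conditions, so his theorem is a special case of Theorem~\ref{thm:main}.

The statement of Theorem~\ref{thm:main} is known, and only the proof is new. He and de Saxc\'e~\cite{HS1} obtained it when the Zariski closure of $\Gamma$ is connected; for the general case see~\cite{HLL,HS2}. Their method is the closest to ours, and we take from it the idea of working in the algebra spanned by the walk. It goes through the sum-product theorem in simple algebras~\cite{HeAlg}, an $L^2$-flattening lemma, Fourier decay for multiplicative convolutions, and expansion modulo primes~\cite{SGV}. Like~\cite{BFLM}, it then needs a quantitative Wiener lemma and a second bootstrap on the torus.

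Here the sum-product input is proved directly, by an elimination argument modelled on Edgar and Miller~\cite{EM}. The other steps just listed are not needed: Corollary~\ref{cr:mean} shows at once that a large Fourier coefficient forces the walk to charge a single small ball. Apart from standard facts on algebras and reductive groups, the only results we quote are Theorems~\ref{thm:classical} and~\ref{thm:BSG}.

\subsection{Organisation of the article}
Section~\ref{sc:algebra} shows that $\mu^{*n}$ does not concentrate near affine hyperplanes of the algebra. Section~\ref{sc:ring} shows that a set with this property generates a ball in boundedly many ring operations. These two facts are combined in Section~\ref{sc:lattice} to prove Proposition~\ref{pr:lattice} and Corollary~\ref{cr:mean}. Theorem~\ref{thm:main} is deduced in Section~\ref{sc:torus}.

\subsection{Notation convention}
Vectors carry the Euclidean norm, matrices the operator norm, and linear forms the dual norm. The closed ball of radius $r$ about $0$ is $B(r)$, or $B_E(r)$ in a space $E$. For an integer $j\geq1$, $jA$ is the $j$-fold sumset of $A$. Additive convolution is written $\boxplus$, and $*$ is the convolution coming from matrix multiplication or from the action on vectors. Implied constants may depend on $\mu$ and on the parameters fixed at the start of the statement under proof.

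\section{Random walk on the algebra}\label{sc:algebra}

Let $G$ be the Zariski closure of $\Gamma$ in $\SL_d(\R)$ and $G^\circ$ its Zariski identity component. By a \emph{coset} we mean one of the finitely many cosets of $G^\circ$ in $G$. By (I), $G^\circ$ acts irreducibly on $\R^d$, so its linear span $E\subset\Mat_d(\R)$ is a simple algebra. Put $D=\dim E$.

The linear span of a coset $\Cc=G^\circ\gamma$ is $E_\Cc=E\gamma=\gamma E$. It satisfies $E_\Cc v=\R^d$ for every $v\neq0$. It is also the affine hull of $\Cc$, because the matrices $g-I$ with $g\in G^\circ$ span a nonzero two-sided ideal of $E$, hence all of $E$.

\begin{prop}\label{pr:NC}
There is $\kappa>0$ such that for every $m\geq1$, every coset $\Cc$, every linear form $\xi$ of norm one on $E_\Cc$, every $s\in\R$ and every $\rho\geq e^{-m}$,
\[\mu^{*m}\{g\in\Cc\mid\abs{\xi(g)-s}\leq\rho\norm{g}\}\ll\rho^\kappa.\]
\end{prop}

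Estimates of this kind appear in~\cite{HS1,HS2}. As in those papers, we begin with exact subspaces, pass to neighbourhoods by integrality, and rescale. For the first step we replace expansion modulo primes by the expansion of vectors.

\subsection{Expansion of vectors}
The first item below is due to Furstenberg~\cite{Furstenberg}. For the second see~\cite{FK} and \cite[Theorem 4.28]{BQ}.

\begin{thm}\label{thm:classical}
Let $\mu'$ be a probability measure on $\GL(V)$, with $V$ Euclidean, for which $\log\max(\norm{g},\norm{g^{-1}})$ is integrable. Let $\lambda'$ be its top Lyapunov exponent and $\Gamma'$ the group generated by its support.
\begin{enumerate}
\item If $\Gamma'$ is unbounded, strongly irreducible, and consists of elements of determinant $\pm1$, then $\lambda'>0$.
\item If $\Gamma'$ is irreducible, then $\frac1n\int\log\norm{gv}\dd\mu'^{*n}(g)\to\lambda'$ uniformly over unit vectors $v$.
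\end{enumerate}
\end{thm}

Since $G^\circ$ has a faithful irreducible representation, it is reductive, and the algebraic representations of $G$ and $G^\circ$ are completely reducible. The centre of $G^\circ$ lies in the centre of $E$, which is a copy of $\R$ or $\mathbb{C}$, and has determinant one; so it is compact. Hence $G^\circ$ acts with determinant $\pm1$ in each of its algebraic representations.

\begin{lemm}\label{lm:expand}
Let $V$ be an irreducible real algebraic representation in which $G$ has unbounded image. Then the top Lyapunov exponent $\lambda_V$ of $\mu$ on $V$ is positive. Given $\omega>0$, for all small enough $s>0$, all $n$ and all unit vectors $v\in V$,
\[\int\norm{g}_V^s\dd\mu^{*n}(g)\ll e^{s(\lambda_V+\omega)n},\qquad\int\norm{gv}^{-s}\dd\mu^{*n}(g)\ll e^{-s(\lambda_V-\omega)n}.\]
\end{lemm}

\begin{proof}
Observe the walk at its successive returns to $G^\circ$. This is a walk with finite first moment whose steps generate a Zariski dense subgroup of $G^\circ$, and its exponents are those of $\mu$ times the mean return time. It is strongly irreducible on every $G^\circ$-irreducible summand of $V$, and unbounded on one of them. Theorem~\ref{thm:classical}(i) gives $\lambda_V>0$.

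By Theorem~\ref{thm:classical}(ii), there is $n_0$ such that $\int\log\norm{gv}\dd\mu^{*n_0}\geq(\lambda_V-\omega/2)n_0$ for all unit $v$. By (M) and the inequality $e^u\leq1+u+u^2e^{\abs{u}}$, we get $\int\norm{gv}^{-s}\dd\mu^{*n_0}\leq e^{-s(\lambda_V-\omega)n_0}$ for small $s$. Iterating gives the second estimate. The first is proved in the same way, using submultiplicativity of the norm.
\end{proof}

The lemma applies to $V=\R^d$, as $\Gamma$ is infinite and discrete. By Markov's inequality, for each $\omega>0$ there is $c>0$ such that for all $v\in\R^d\setminus\{0\}$,
\begin{equation}\label{eq:LD}
\mu^{*n}\bigl\{g\mid\norm{g}>e^{(\lambda_1+\omega)n}\text{ or }\norm{gv}<e^{(\lambda_1-\omega)n}\norm{v}\bigr\}\ll e^{-cn}.
\end{equation}
We write $b=\lambda_1+1$. Note that the images of $\mu$ under inversion and under transposition also satisfy (M) and (I), since $\norm{g^{-1}}\leq\norm{g}^{d-1}$.

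\subsection{Escape from affine subspaces}
Much stronger forms of the next lemma are known~\cite{BB}. The induction on dimension in its proof is a familiar device; compare~\cite{Varju}.

\begin{lemm}\label{lm:escape}
There is $c>0$ such that $\mu^{*n}(W)\ll e^{-cn}$ for all $n$ and all affine subspaces $W\subset\Mat_d(\R)$ of dimension less than $D$.
\end{lemm}

\begin{proof}
We use induction on $j=\dim W$, starting from the empty set. We may assume that $W$ is the affine hull of $W\cap\Gamma$. Let $G$ act on $\Mat_d(\R)\oplus\R$ by left multiplication on the first summand. The integer points in the linear span of $W\times\{1\}$ form a lattice of rank $j+1$. Let $w\in\bigwedge^{j+1}(\Mat_d(\Z)\oplus\Z)$ be the wedge product of a basis of this lattice.

If the orbit $\Gamma w$ were bounded, it would be finite, so $G^\circ$ would preserve $W$. Then $W$ would contain a coset and its affine hull, contrary to $j<D$. So, in a fixed decomposition of the exterior power into irreducible summands, $w$ has a nonzero component $v$ in a summand $V$ where $G$ is unbounded.

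Let $g,h$ be independent with law $\mu^{*n}$. If $g^{-1}W=h^{-1}W$, then $g^{-1}v=\pm v'$, where $v'=h^{-1}v$. Fix $h$. When $\norm{v'}\leq\norm{v}$, this event implies $\norm{g^{-1}v}\leq\norm{v}$. Otherwise it implies $\norm{gv'}\leq\norm{v'}$. Lemma~\ref{lm:expand}, for the inverse walk or for $\mu$ itself, gives in both cases
\[\Pb[g^{-1}W=h^{-1}W]\ll e^{-cn},\]
uniformly in $W$. For $n'\in\{n,n+1\}$, the Cauchy-Schwarz inequality now yields
\[\mu^{*(n+n')}(W)^2\leq\Eb\bigl[\mu^{*n'}(g^{-1}W\cap h^{-1}W)\bigr]\leq O(e^{-cn})+\sup_{\dim W'<j}\mu^{*n'}(W').\]
This closes the induction, with a smaller $c$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:NC}}
We first show that, uniformly in $\Cc$, $\xi$ and $s$,
\begin{equation}\label{eq:short}
\mu^{*l}\{g\in\Cc\mid\abs{\xi(g)-s}\leq e^{-Dbl}\}\ll e^{-cl}.
\end{equation}
By \eqref{eq:LD} it suffices to consider the integer matrices in this set with $\norm{g}\leq e^{bl}$. If they affinely spanned $E_\Cc$, then $D$ of their differences would be linearly independent. The parallelepiped on these differences would have volume at least $1$, its Gram determinant being a positive integer. It would also have volume $O(e^{-Dbl}e^{(D-1)bl})$. For large $l$ this is impossible, and \eqref{eq:short} follows from Lemma~\ref{lm:escape}.

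Now let $\rho$ be small and put $l=\lfloor\log(1/\rho)/(3(D+1)b)\rfloor\leq m/2$. Write $g=g_1g_2g_3$ with independent factors, where $g_1$ and $g_3$ have law $\mu^{*l}$. Fix $g_2$, and fix cosets $\Cc_1,\Cc_3$ with $\Cc_1g_2\Cc_3=\Cc$. We bound the probability of the event in the proposition together with $g_1\in\Cc_1$ and $g_3\in\Cc_3$.

Since $E$ is simple, $E_{\Cc_1}ZE_{\Cc_3}$ spans $E_\Cc$ for every nonzero $Z\in Eg_2$. By compactness there is $X_0\in E_{\Cc_1}$ of norm one such that the form $Y\mapsto\xi(X_0g_2Y)$ on $E_{\Cc_3}$ has norm $\gg\norm{g_2}$. Apply \eqref{eq:short} to $g_3$ and this form. Outside an event of probability $O(e^{-cl})$, the form $X\mapsto\xi(Xg_2g_3)$ on $E_{\Cc_1}$ then has norm $\gg e^{-Dbl}\norm{g_2}$. Apply \eqref{eq:short} to $g_1$ and this second form, and \eqref{eq:LD} to $g_1$ and $g_3$. Outside an event of probability $O(e^{-cl})$,
\[\abs{\xi(g)-s}\gg e^{-2Dbl}\norm{g_2}\geq e^{-2(D+1)bl}\norm{g}\geq\rho^{2/3}\norm{g}.\]
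Since $e^{-cl}\ll\rho^\kappa$ for some $\kappa>0$, the proposition follows.\qed

\section{Sums and products in the algebra}\label{sc:ring}

Given an exponent $\kappa$ and a scale $\delta$, call a measure $\alpha$ on a normed space \emph{$K$-spread} if
\[\alpha\{X\mid\abs{\xi(X)-s}\leq\rho\}\leq K\rho^\kappa\]
for all linear forms $\xi$ of norm one, all $s\in\R$ and all $\rho\geq\delta$. For $S\subset E$, let $\langle S\rangle_k$ be the set of sums of at most $k$ terms, each of which is, up to sign, a product of at most $k$ elements of $S$.

\begin{prop}\label{pr:ring}
Given $\kappa,\eps\in(0,1/2)$, there are $k\geq1$ and $\eta>0$ such that the following holds for all small $\delta>0$. If a finite set $S\subset B_E(\delta^{-\eta})$ carries a $\delta^{-\eta}$-spread probability measure $\alpha$, then
\[B_E(\delta^\eps)\subset\langle S\rangle_k+B_E(\delta).\]
\end{prop}

This is a special case of a theorem of He~\cite[Theorem 5]{HeAlg}. Our proof follows the scheme of Edgar and Miller~\cite{EM}: fill a ball using generic real coefficients, then eliminate the coefficients one at a time. Discretized forms of this scheme over $\R$ are in~\cite{Bourgain,OSW}; see also~\cite{ORegan} for division algebras. In~\cite{OSW} the linear relation needed for an elimination is forced by a lattice point argument special to $\R$. We observe instead that, when there is no relation, a certain map is almost affine, and then we are already done. Almost additive maps have been used in this subject before~\cite{HS3}, and the passage from a segment to a ball is taken from~\cite{HeAlg}.

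In this section all balls are in $E$, and $K=\delta^{-\eta}$. Implied constants depend on $E,\kappa,\eps$ but not on $\eta$, which is chosen small in terms of them. The symbol $S_*$ stands for $\langle S\rangle_k$ with some $k=O(1)$ that may grow from one occurrence to the next. Thus $S_*\subset B(K^{O(1)})$. For $\theta\in[-1,1]^n$ and $x\in E^n$ we write $\theta\cdot x=\sum\theta_ix_i$, and $\theta\cdot S_*^n$ is the set of these sums with all $x_i\in S_*$.

\subsection{Two ways to produce a ball}

\begin{lemm}\label{lm:segment}
Let $w\in E\setminus\{0\}$ and $\theta\in[-1,1]^n$. If $[0,1]w\subset\theta\cdot S_*^n+B(r)$, then
\[B(K^{-O(1)}\norm{w})\subset\theta\cdot S_*^n+B(K^{O(1)}r).\]
\end{lemm}

\begin{proof}
As $\alpha$ is $K$-spread, we can choose $p_1,\dotsc,p_D\in S$, each at distance at least $K^{-2/\kappa}$ from the span of the preceding ones. Every element of $B(1)$ is a linear combination of the $p_i$ with coefficients of size at most $K^{O(1)}$. Since $E$ is simple, the linear map $E\otimes E\to E$, $X\otimes Y\mapsto XwY$, is onto, and by compactness it has a right inverse of norm $O(1/\norm{w})$. So every element of $B(K^{-O(1)}\norm{w})$ equals $\sum_{i,j}\tau_{ij}p_iwp_j$ for some $\tau_{ij}\in[-1,1]$. Apply the hypothesis to each $\abs{\tau_{ij}}w$, and use that the $\theta_i$ commute with the $p_j$.
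\end{proof}

\begin{lemm}\label{lm:generic}
Let $N=\lceil(2D+3)/\kappa\rceil$. There is $\theta\in[-1,1]^N$ such that
\[B(K^{-O(1)})\subset\theta\cdot S_*^N+B(\delta).\]
\end{lemm}

\begin{proof}
Let $X,X'$ be independent with law $\alpha$, and let $\norm{\xi}\geq1$. Distinguishing whether $\abs{\xi(X-X')}\leq\norm{\xi}^{1/2}$ or not, we get
\[\frac12\int_{-1}^1\abs{\hat\alpha(\tau\xi)}^2\dd\tau=\Eb\Bigl[\frac{\sin2\pi\xi(X-X')}{2\pi\xi(X-X')}\Bigr]\leq2K\max(\norm{\xi}^{-1/2},\delta)^\kappa.\]
Let $Z$ have a smooth density $\chi$ supported in $B(1)$, with $\hat\chi\geq0$. Let $F_\theta$ be the density of $\delta Z+\sum_{i\leq N}\theta_i(X_i-X_i')$, where the $X_i,X'_i$ have law $\alpha$ and all variables are independent. Then
\[\hat F_\theta(\xi)=\hat\chi(\delta\xi)\prod_{i\leq N}\abs{\hat\alpha(\theta_i\xi)}^2\geq0.\]
The average of $\int\norm{\xi}\hat F_\theta(\xi)\dd\xi$ over $\theta\in[-1,1]^N$ is
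\[\ll1+K^N\int_{\norm{\xi}\geq1}\norm{\xi}\,\hat\chi(\delta\xi)\bigl(\norm{\xi}^{-\kappa N/2}+\delta^{\kappa N}\bigr)\dd\xi\ll K^N.\]
Hence $F_\theta$ is $O(K^N)$-Lipschitz for some $\theta$. It is a probability density supported in $B(2NK+1)$ and maximal at $0$, so $F_\theta(0)\gg K^{-D}$. Therefore $F_\theta>0$ on $B(K^{-O(1)})$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:ring}}
For $0\leq n\leq N$ put $\ell_n=\delta^{\eps/10^n}$, and consider the assertion
\begin{equation}\tag{$P_n$}
B(\ell_n)\subset\theta\cdot S_*^n+B(K^{O(1)}\delta)\quad\text{for some }\theta\in[-1,1]^n.
\end{equation}
We take $\eta$ so small that every factor $K^{O(1)}$ below is less than $1/\ell_N$. Then $(P_N)$ holds by Lemma~\ref{lm:generic}, and $(P_0)$ is false. So it suffices to show that, for $n\geq1$, $(P_n)$ implies either $(P_{n-1})$ or the proposition. This is used at most $N$ times, so all constants stay bounded.

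Assume $(P_n)$ and write $\ell=\ell_n$. For each $\tau\in[0,1]$ choose $x(\tau)\in S_*^n$ with
\[\norm{\theta\cdot x(\tau)-\tau\ell I}\leq K^{O(1)}\delta.\]
For any $\tau',\tau''\in[0,1]$, the tuple
\begin{equation}\label{eq:y}
y=x(\tau')+x(\tau'')-2x\Bigl(\frac{\tau'+\tau''}{2}\Bigr)\in S_*^n
\end{equation}
satisfies $\norm{\theta\cdot y}\leq K^{O(1)}\delta$.

\emph{Case 1: one of these tuples has a coordinate of norm at least $\ell^8$.} After reordering, say $\norm{y_n}\geq\ell^8$. For every $\tau$,
\[y_n\bigl(\theta\cdot x(\tau)\bigr)-(\theta\cdot y)\,x_n(\tau)=\sum_{i<n}\theta_i\bigl(y_nx_i(\tau)-y_ix_n(\tau)\bigr).\]
The left side is within $K^{O(1)}\delta$ of $\tau\ell y_n$, and $\theta_n$ does not appear on the right. Apply Lemma~\ref{lm:segment} to $w=\ell y_n$ and $(\theta_1,\dotsc,\theta_{n-1})$. Since $K^{-O(1)}\norm{w}\geq\ell^{10}=\ell_{n-1}$, we obtain $(P_{n-1})$.

\emph{Case 2: all coordinates of all the tuples \eqref{eq:y} have norm less than $\ell^8$.} Choose $i$ such that $w=x_i(1)-x_i(0)$ has norm at least $\ell/(2n)$. The bounded function $f(\tau)=x_i(\tau)-x_i(0)-\tau w$ vanishes at $0$ and $1$. Every $\tau\in[0,1]$ is the midpoint of some $\tau'\in[0,1]$ and some $\tau''\in\{0,1\}$, so $2\norm{f(\tau)}\leq\sup\norm{f}+\ell^8$. It follows that $\sup\norm{f}\leq\ell^8$, and hence $[0,1]w\subset S_*+B(\ell^8)$. By Lemma~\ref{lm:segment},
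\[B(\ell^2)\subset S_*+B(\ell^7).\]
It remains to improve the precision. Pick $p\in S_*$ within $\ell^7$ of $\ell^4I$. Then $\norm{p}\leq\ell$ and $\norm{p^{-1}}\leq2\ell^{-4}$, so $B(\ell^2)\subset S_*+pB(\ell^2)$. Iterating this $r=\lceil10^N/\eps\rceil$ times gives
\[B(\delta^\eps)\subset B(\ell^2)\subset S_*+p^rB(\ell^2)\subset S_*+B(\delta).\]
This is the conclusion of the proposition.\qed

\section{Random walk on the lattice}\label{sc:lattice}

We shall use three elementary facts. Let $A,A_1,\dotsc,A_r$ be compact $K$-approximate subgroups of $\R^d$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The set $jA$ is covered by $K^{j-1}$ translates of $A$.
\item\label{A2} For linear maps $X_i$, the set $A'=\bigcap_iX_i^{-1}(2A_i)$ is a $K^{3r}$-approximate subgroup. Indeed, $2A'$ is covered by $K^{3r}$ sets of the form $\bigcap_iX_i^{-1}(x_i+A_i)$, and each such set lies in a translate of $A'$.
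\item\label{A3} (Ruzsa's covering lemma.) If $A'$ is compact with positive volume, then $A$ is covered by $\vol(A+A')/\vol(A')$ translates of $A'-A'$. To see this, take a maximal family of disjoint translates of $A'$ by elements of $A$.
\end{enumerate}

\subsection{The rescaled walk}
Fix $a\in\Z^d\setminus\{0\}$, an integer $J\geq1$ and $\omega\in(0,1)$. We run the walk for $J$ blocks of length $m$. Throughout, $m$ is large in terms of the other parameters, but independently of $a$. Put
\[M=e^{(\lambda_1+\omega)m},\qquad\delta=M^{-d},\qquad K_0=e^{3\omega Jm}.\]
For each coset $\Cc$, restrict $\mu^{*m}$ to $\{g\in\Cc\mid e^{-2\omega m}M\leq\norm{g}\leq M\}$, and let $\alpha_\Cc$ be the image of this restriction under $g\mapsto g/M$. Let $\alpha=\sum_\Cc\alpha_\Cc$. This is a finitely supported measure of mass at most $1$. Every $X$ in its support satisfies
\begin{equation}\label{eq:X}
\norm{X}\leq1,\qquad\det X=\delta,\qquad\text{and hence}\qquad B(\delta)\subset XB(1).
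\end{equation}
By Proposition~\ref{pr:NC}, the $\alpha_\Cc$-measure of $\{\abs{\xi-s}\leq\rho\}$ is $\ll e^{2\omega m}\max(\rho,e^{-m})^\kappa$, and $\delta\geq e^{-dbm}$. So, after $\kappa$ is decreased to a value that still depends only on $\mu$, each $\alpha_\Cc$ is $K_0$-spread on $E_\Cc$ at scale $\delta$.

Let $\beta_0$ be the Dirac mass at $a/\norm{a}$, and let $\beta_j$ be the restriction of $\alpha*\beta_{j-1}$ to $\{\norm{v}\geq1/K_0\}$. All the $\beta_j$ are supported in $B(1)$. By \eqref{eq:LD} applied to each block, $\beta_J$ is the image of $\sigma_{Jm,a}$ under $v\mapsto v/(M^J\norm{a})$, less a measure of mass $O(e^{-c'm})$, where $c'=c'(\mu,\omega)>0$.

\begin{defi}
A \emph{$(j,K)$-container} is a compact $K$-approximate subgroup $A$ of $\R^d$ such that $B(\delta)\subset A\subset B(K)$ and $\beta_j(x+A)\geq1/K$ for some $x\in\R^d$.
\end{defi}

\subsection{Containers are large}

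\begin{lemm}\label{lm:step}
Given $\eps\in(0,1)$, there are $\eta>0$ and $C\geq1$, depending only on $\mu$ and $\eps$, such that the following holds for $j\geq1$ and $K_0\leq K\leq\delta^{-\eta}$. If $A$ is a $(j,K)$-container with $\vol(A)<\delta^\eps$, then there is a $(j-1,K^C)$-container of volume at most $\delta^\eta\vol(A)$.
\end{lemm}

\begin{proof}
The exponents $O(1)$ in this proof depend only on $\mu$ and $\eps$, and $\eta$ is small in terms of them.

\emph{Pulling back.} Let $\beta_j(x+A)\geq1/K$. Since $\beta_j\leq\alpha*\beta_{j-1}$, there is a coset $\Cc$ with
\begin{equation}\label{eq:mass}
\int\alpha_\Cc\{X\mid Xv\in x+A\}\dd\beta_{j-1}(v)\geq K^{-2}.
\end{equation}
By H\"older's inequality,
\[\int\beta_{j-1}\{v\mid Xv,X_1v,\dotsc,X_Dv\in x+A\}\dd\alpha_\Cc^{\otimes(D+1)}(X,X_1,\dotsc,X_D)\geq K^{-2D-2}.\]
The tuples in which some $X_i$ is within $\rho$ of the span of $X_1,\dotsc,X_{i-1}$ have measure at most $DK\rho^\kappa$. For a suitable $\rho=K^{-O(1)}$ they contribute less than half of the right side. We can therefore fix $X_1,\dotsc,X_D\in\Supp(\alpha_\Cc)$ and a set $\Theta\subset\Supp(\alpha_\Cc)$, with $\alpha_\Cc(\Theta)\geq K^{-O(1)}$, such that
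\begin{enumerate}
\item every element of $B_{E_\Cc}(1)$ is a linear combination of the $X_i$ with coefficients of size at most $K^{O(1)}$;
\item for every $X\in\Theta$, some translate of
\[A_X=\{v\in\R^d\mid Xv,X_1v,\dotsc,X_Dv\in2A\}\]
has $\beta_{j-1}$-measure at least $K^{-O(1)}$.
\end{enumerate}

Apply (i) to a fixed element of $\Cc$. We see that the polynomial $u\mapsto\det(\sum u_iX_i)$ takes the value $1$ at a point of size at most $K^{O(1)}$. The maximum modulus on $\{0,\dotsc,d\}^D$ is a norm on the polynomials of degree at most $d$. So there is $u$ in this grid for which $H=\sum u_iX_i$ satisfies $\abs{\det H}\geq K^{-O(1)}$. Then
\[\norm{H}\leq dD,\qquad\norm{H^{-1}}\leq K^{O(1)},\qquad HA_X\subset2dD\,A.\]
In particular $A_X\subset B(K^{O(1)})$. Also $B(\delta)\subset A_X$, by \eqref{eq:X}. By \ref{A2} and (ii), each $A_X$ with $X\in\Theta$ is a $(j-1,K^{O(1)})$-container. If one of them has volume at most $\delta^\eta\vol(A)$, we are done. Suppose that none has; we shall reach a contradiction.

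\emph{Almost invariance.} Put $L=\delta^{-\eta}\geq K$. Call $Y\in E$ \emph{tame} if $YA$ is covered by $L^{O(1)}$ translates of $A$. If $YA\subset A+F$ and $Y'A\subset A+F'$, then
\[(Y\pm Y')A\subset2A+F\pm F'\quad\text{and}\quad YY'A\subset A+F+YF'.\]
So boundedly many ring operations preserve tameness. The elements of $B_E(\delta)$ are tame, because $B(\delta)\subset A\subset B(K)$.

Let $X\in\Theta$. The set $HA_X$ lies in $2dD\,A$ and has volume at least $L^{-O(1)}\vol(A)$. By \ref{A1} and \ref{A3}, $A$ is covered by $L^{O(1)}$ translates of $H(2A_X)$. Therefore $XH^{-1}A$ is covered by $L^{O(1)}$ translates of $X(2A_X)\subset4A$. As $X$ and $H$ both lie in $E_\Cc$, we have $XH^{-1}\in E$, and this element is tame.

The set $S=\Theta H^{-1}$ lies in $B_E(K^{O(1)})$. The normalized image of $\alpha_\Cc|_\Theta$ is a $K^{O(1)}$-spread probability measure on it. By Proposition~\ref{pr:ring}, every element of $B_E(r)$ is tame, with a uniform exponent, where $r=\delta^{\eps/(2d)}$.

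\emph{The contradiction.} By \eqref{eq:mass} there is $v$ with $\norm{v}\geq1/K$ and $\alpha_\Cc\{X\mid Xv\in x+A\}\geq K^{-2}$. Let $z,z'$ be independent copies of $Xv$, where $X$ has law $\alpha_\Cc$ conditioned on this event. For each $Y\in B_E(r)$, the vectors $Yz$ and $Yz'$ lie in a fixed union of $L^{O(1)}$ translates of $A$. By Cauchy-Schwarz,
\[\Pb[Y(z-z')\in2A]\geq L^{-O(1)}.\]
Since $E_\Cc v=\R^d$, the first coordinate of $Xv$ is a linear form in $X$ of norm $\gg1/K$. Hence $\Pb[\norm{z-z'}\leq\rho]\leq K^{O(1)}\rho^\kappa$ for all $\rho\geq\delta$. Averaging over $Y$, we find a value $w$ of $z-z'$, with $\norm{w}\geq L^{-O(1)}$, such that $Yw\in2A$ for a proportion at least $L^{-O(1)}$ of the $Y\in B_E(r)$.

The map $Y\mapsto Yw/\norm{w}$ sends $E$ onto $\R^d$, uniformly in $w$ by compactness. So that proportion is $\ll(r\norm{w})^{-d}\vol(2A)$. We conclude that
\[\vol(A)\geq L^{-O(1)}\delta^{\eps/2}\geq\delta^\eps,\]
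contrary to the hypothesis.
\end{proof}

\begin{coro}\label{cr:large}
Given $\eps\in(0,1)$, there are $\eta_0>0$ and $j_0\geq1$, depending only on $\mu$ and $\eps$, such that for $j\geq j_0$ and $K_0\leq K\leq\delta^{-\eta_0}$, every $(j,K)$-container has volume at least $\delta^\eps$.
\end{coro}

\begin{proof}
Take $j_0=\lceil d/\eta\rceil$ and $\eta_0=\eta/C^{j_0}$. From a counterexample, $j_0$ applications of Lemma~\ref{lm:step} would produce a container of volume less than $\delta^{d+\eps}$. But every container contains $B(\delta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:lattice}}
We may assume $\eps<1/3$. Take $\eta_0$ and $j_0$ from Corollary~\ref{cr:large}, and put $J=\lceil j_0/\eps\rceil$. Choose $\omega$ so small that $K_0^2\leq\delta^{-\eps}$ and that the quantity $K_0^{O(1)}$ below is at most $\delta^{-\eta_0}$. Let $m=\lfloor n/J\rfloor$. Conditioning on the first $n-Jm$ steps only changes $a$, so we may assume $n=Jm$.

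Let $A_J$ be the image of $A$ under $v\mapsto v/(M^J\norm{a})$. If $c$ is small enough, $A_J$ is a $K_0$-approximate subgroup and has a translate of $\beta_J$-measure at least $1/K_0$. Using $\beta_j\leq\alpha*\beta_{j-1}$, we choose in turn $X_J,\dotsc,X_1\in\Supp(\alpha)$ so that
\[A_{j-1}=X_j^{-1}A_j\]
has a translate of $\beta_{j-1}$-measure at least $1/K_0$. Each $A_j$ is a $K_0$-approximate subgroup.

Let $F_j=2A_j\cap B(2)$. The part of any translate of $A_j$ inside $B(1)$ lies in a translate of $F_j$. With \ref{A2}, this shows that $F_j+B(\delta)$ is a $(j,K_0^{O(1)})$-container. For $j\geq j_0$, its volume is thus at least $\delta^\eps$.

By \eqref{eq:X}, the ellipsoid $\Ec_j=X_jB(2J)$ contains $B(\delta)$ and has volume $O_J(\delta)$. Let $F_j'\subset F_j$ be maximal such that the sets $y+\Ec_j$, $y\in F_j'$, are disjoint. Then $F_j+B(\delta)\subset F_j'+3\Ec_j$, whence
\[\abs{F_j'}\gg_J\delta^{-(1-\eps)}\qquad\text{for }j\geq j_0.\]
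Define $T_{j_0}=\{0\}$ and $T_j=F_j'+X_jT_{j-1}$ for $j_0<j\leq J$. By induction, $T_j\subset2jA_j\cap B(2j)$. In particular $X_jT_{j-1}\subset\Ec_j$, so that $\abs{T_j}=\abs{F_j'}\,\abs{T_{j-1}}$. By \ref{A1},
\[K_0^{2J}\abs{A}\geq\abs{T_J}\gg_J\delta^{-(1-\eps)(J-j_0)}\geq\delta^{-(1-2\eps)J}.\]
Hence $\abs{A}\gg_J\delta^{-(1-3\eps)J}\geq e^{(1-3\eps)d\lambda_1Jm}$. As $\eps$ is arbitrary, the proposition follows.\qed

\subsection{Proof of Corollary~\ref{cr:mean}}
We use the following form of the Balog-Szemer\'edi-Gowers theorem, in which the implied constants are absolute.

\begin{thm}[{\cite[Theorem 2.31]{TV}}]\label{thm:BSG}
Let $K\geq2$ and let $S\subset\Z^d$ be a finite nonempty set with $\norm{1_S\boxplus1_S}_2^2\geq\abs{S}^3/K$. Then there is a $K^{O(1)}$-approximate subgroup $A\subset\Z^d$, with $\abs{A}\leq K^{O(1)}\abs{S}$, one of whose translates contains at least $K^{-O(1)}\abs{S}$ elements of $S$.
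\end{thm}

The reduction to this theorem is the usual one, as in~\cite{BG}. Write $\sigma=\sigma_{n,a}$, let $h$ be a large integer, and put $k=2^h$ and $K=e^{d\lambda_1n/h}$. By Parseval's identity, the integral to be bounded equals $\norm{\sigma^{\boxplus k}}_2^2$. Suppose that it exceeds $e^{-(d\lambda_1-\eps)n}$. The norms $\norm{\sigma^{\boxplus2^i}}_2$ are at most $1$ and do not increase with $i$. So for some $i<h$, the measure $\sigma'=\sigma^{\boxplus2^i}$ satisfies
\[\norm{\sigma'\boxplus\sigma'}_2\geq\norm{\sigma'}_2/K\quad\text{and}\quad N:=\norm{\sigma'}_2^{-2}\leq e^{(d\lambda_1-\eps)n}.\]
Let $L=8K$ and $S=\{v\mid L^{-2}N^{-1}\leq\sigma'(v)\leq LN^{-1}\}$, so that $\abs{S}\leq L^2N$. The part of $\sigma'$ above the upper threshold has $\ell^1$-norm at most $1/L$. The part below the lower threshold has $\ell^2$-norm at most $\norm{\sigma'}_2/L$. By Young's inequality, discarding both parts changes $\norm{\sigma'\boxplus\sigma'}_2$ by at most $4\norm{\sigma'}_2/L$. Therefore $\norm{1_S\boxplus1_S}_2^2\geq K^{-O(1)}N^3$, and in particular $\abs{S}\geq K^{-O(1)}N$.

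Theorem~\ref{thm:BSG} gives a $K^{O(1)}$-approximate subgroup $A$, with $\abs{A}\leq K^{O(1)}N$, having a translate of $\sigma'$-measure at least $K^{-O(1)}$. Since $\sigma'$ is an average of translates of $\sigma$, some translate of $A$ has $\sigma$-measure at least $K^{-O(1)}$. If $h$ is large enough, this contradicts Proposition~\ref{pr:lattice} applied with $\eps/2$.\qed

\section{Random walk on the torus}\label{sc:torus}

Recall that $\nu_n$ is the law at time $n$ of the walk started at $x\in\T^d$. All constants below are independent of $x$.

\subsection{From a large Fourier coefficient to a heavy ball}

\begin{prop}\label{pr:ball}
For every $\eps>0$ there is $c>0$ such that the following holds for all large $m$ and all $n\geq m$. If $a\in\Z^d\setminus\{0\}$ satisfies $\norm{a}\leq e^{cm}$ and $\abs{\hat\nu_n(a)}\geq e^{-cm}$, then some ball of radius $e^{-\lambda_1m}$ has $\nu_{n-m}$-measure at least $e^{-\eps m}$.
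\end{prop}

\begin{proof}
Put $\omega=\eps/(2d+2)$, $t=e^{-cm}$ and
\[\varphi(y)=\int e^{2\pi i\langle a,gy\rangle}\dd\mu^{*m}(g).\]
Corollary~\ref{cr:mean}, applied to the transposed walk, gives $k=k(\mu,\omega)$ such that
\[\int_{\T^d}\abs{\varphi}^{2k}\leq e^{-(d\lambda_1-\omega)m}.\]
Since $\abs{\int\varphi\dd\nu_{n-m}}=\abs{\hat\nu_n(a)}\geq t$, the set $\Lambda=\{\abs{\varphi}\geq t/2\}$ has $\nu_{n-m}$-measure at least $t/2$. By \eqref{eq:LD}, there is $c'=c'(\mu,\omega)>0$ such that
\[\abs{\varphi(y)-\varphi(y')}\leq2\pi\norm{a}e^{(\lambda_1+\omega)m}\dist(y,y')+O(e^{-c'm}).\]
Let $r=e^{-(\lambda_1+2\omega)m}$. If $c$ is small enough, then $\abs{\varphi}\geq t/4$ on the $r$-neighbourhood of $\Lambda$. A maximal $2r$-separated subset of $\Lambda$ therefore has
\[\ll r^{-d}t^{-2k}e^{-(d\lambda_1-\omega)m}=e^{((2d+1)\omega+2kc)m}\]
elements. The balls of radius $2r$ about these points cover $\Lambda$. If $(2k+1)c<\omega$, one of them has measure at least $e^{-\eps m}$.
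\end{proof}

\subsection{From a heavy ball to a rational point}
This step is not new. It combines the Diophantine argument of~\cite{BFLM} with a drift function in the manner of Eskin and Margulis~\cite{EsM}, as is done in~\cite{HS1,HS2}.

\begin{prop}\label{pr:rational}
For every $0<\lambda<\lambda_1$ there is $\eps>0$ such that the following holds for all small $\rho>0$ and all $n\geq\log(1/\rho)$. If some ball $B$ of radius $\rho$ has $\nu_n(B)\geq\rho^\eps$, then $x$ is within $e^{-\lambda(n-\log(1/\rho))}$ of a rational point of denominator at most $1/\rho$.
\end{prop}

\begin{proof}
Put $l=\lfloor\log(1/\rho)/(5db)\rfloor$ and $Q=\rho^{-1/4}$. Let $\Qc$ be the set of rational points of denominator at most $Q$. It is $\Gamma$-invariant, and distinct points of $\Qc$ are at distance at least $Q^{-2}$. We may assume $x\notin\Qc$.

The points $z$ with $\mu^{*l}\{g\mid gz\in B\}\geq\rho^\eps/2$ form a set of $\nu_{n-l}$-measure at least $\rho^\eps/2$. We claim that each of them is within $Q\rho$ of $\Qc$. If $\eps$ is small, \eqref{eq:LD} shows that
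\[Z=\{g\in\Gamma\mid gz\in B,\ \norm{g}\leq e^{bl}\}\]
has $\mu^{*l}$-measure at least $\rho^\eps/4$. Fix $g_0\in Z$. For $v\neq0$, the sets $\{X\in E_\Cc\mid Xv=g_0v\}$ are affine subspaces of dimension less than $D$. By Lemma~\ref{lm:escape}, they cannot cover $Z$ when $\eps$ is small. So the matrices $g-g_0$, $g\in Z$, have no common kernel, and $d$ of their rows form an invertible integer matrix $P$. It satisfies
\[Pz\in\Z^d+B(O(\rho)),\qquad\abs{\det P}\leq(2e^{bl})^d\leq Q,\qquad\norm{P^{-1}}\ll e^{(d-1)bl}.\]
Applying $P^{-1}$ proves the claim.

By Lemma~\ref{lm:expand} and (M), there are $s>0$ and $n_0$, depending only on $\mu$ and $\lambda$, such that $(\norm{g}\norm{g^{-1}})^s$ is $\mu$-integrable and
\[\int\norm{gv}^{-s}\dd\mu^{*n_0}(g)\leq e^{-s\lambda n_0}\norm{v}^{-s}\qquad\text{for all }v\neq0.\]
Let $f(z)=\dist(z,\Qc)^{-s}$. For $z\notin\Qc$, write $z=z_0+v$ with $z_0\in\Qc$ and $\norm{v}=\dist(z,\Qc)$. If $\norm{g}\norm{v}\leq Q^{-2}/2$, then $\dist(gz,\Qc)=\norm{gv}$. Otherwise
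\[\dist(gz,\Qc)\geq\norm{v}/\norm{g^{-1}}\geq\bigl(2Q^2\norm{g}\norm{g^{-1}}\bigr)^{-1}.\]
Therefore
\[\int f(gz)\dd\mu^{*n_0}(g)\leq e^{-s\lambda n_0}f(z)+O(Q^{2s}).\]
We iterate this, and use $f(gz)\leq\norm{g^{-1}}^sf(z)$ for the fewer than $n_0$ steps left over. Together with the claim, we get
\[\tfrac12\rho^{\eps-3s/4}\leq\int f\dd\nu_{n-l}\ll e^{-s\lambda(n-l)}f(x)+\rho^{-s/2}.\]
If $\eps\leq s/8$ and $\rho$ is small, this forces $f(x)\geq e^{s\lambda(n-l)}$. That is, $\dist(x,\Qc)\leq e^{-\lambda(n-l)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\lambda'\in(\lambda,\lambda_1)$. Let $\eps$ be given by Proposition~\ref{pr:rational} for $\lambda'$, and let $c$ be given by Proposition~\ref{pr:ball} for $\lambda_1\eps$. Put $T=2\norm{a}/t$, which exceeds $2$. Let $m=\lceil C_1\log T\rceil$ and $\rho=e^{-\lambda_1m}$. Here $C_1\geq1/c$ is a constant large enough for both propositions to apply to this $m$ and this $\rho$. Then $\norm{a}\leq e^{cm}$ and $t\geq e^{-cm}$.

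If $C$ is large, then $n\geq(1+\lambda_1)m$. By Proposition~\ref{pr:ball}, some ball of radius $\rho$ has $\nu_{n-m}$-measure at least $\rho^\eps$. By Proposition~\ref{pr:rational}, there is a rational point $p/q$ with
\[q\leq e^{\lambda_1m}\quad\text{and}\quad\Bigl\lVert x-\frac pq\Bigr\rVert\leq e^{-\lambda'(n-(1+\lambda_1)m)}.\]
For $C$ large in terms of $\mu$ and $\lambda$, these two bounds are smaller than $T^C$ and $e^{-\lambda n}$ respectively.\qed

\end{document}
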